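\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\DA}{\mathcal{D}(\mathbb{A})}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\vx}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the finer reduction to digraphs]{A short proof of the finer reduction of constraint problems to digraphs}
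\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}n, Deli\'c, Jackson and Niven showed that a finite relational structure can be replaced by a digraph without changing its constraint satisfaction problem up to logspace reductions, the property of being a core, or a large class of polymorphism identities. We give a short, self-contained proof of their theorem. The vertices of their digraph are named by three coordinates, and one lemma turns local conditions on coordinates into a homomorphism. Applied to powers of the digraph, the lemma gives the polymorphisms. Applied to an input, it gives the logspace reduction. We also show that the class of identities cannot be extended to all linear identities in three variables, which answers a question of the same authors.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The constraint satisfaction problem (CSP) over a finite structure $\A$, called the template, asks whether a given structure maps homomorphically to $\A$. Schaefer~\cite{Sch} determined its complexity for two-element templates, and Hell and Ne\v{s}et\v{r}il~\cite{HN} did so for undirected graphs. Feder and Vardi~\cite{FV} conjectured that the problem is always in P or NP-complete, and Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} proved this. As predicted in~\cite{BJK}, the dividing line is given by identities satisfied by the polymorphisms of $\A$. Larose and Tesson~\cite{LT} connected other identities with complexity classes inside P.

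For such questions it is useful to know how much is lost by looking only at digraph templates. Feder and Vardi showed that nothing is lost up to polynomial time reductions. Bul\'{\i}n, Deli\'c, Jackson and Niven~\cite{BDJN13,BDJN} proved a finer result: their digraph $\DA$ has a CSP that is logspace equivalent to that of $\A$, and it satisfies most of the same linear identities. Some identities must be excluded, because a digraph with a Maltsev polymorphism always has a majority polymorphism~\cite{Kaz}, and a small change to the construction loses many more~\cite{JKN}. Powell and Krokhin~\cite{PK} adapted the proof in~\cite{BDJN} to valued CSPs. Brakensiek and Guruswami~\cite{BG} carried the polynomial time equivalence over to promise CSPs.

Two parts of the proof in~\cite{BDJN} are long. The polymorphisms of $\DA$ are defined in eight subcases, after an analysis of the components of the powers of $\DA$ and of two linear orders on its vertices. The reduction to $\CSP(\A)$ first develops logspace algorithms for several families of oriented paths and trees. It then builds an intermediate object with three kinds of new vertices and four kinds of records.

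In this paper both parts are derived from one observation (Lemma~\ref{lem:coord}). To map a digraph to $\DA$, it is enough to choose a level and a connecting path for each vertex, subject to some equalities along edges. The exact image of a vertex can then be read off from whether it is a source, a sink or neither. These equalities already form an instance of $\CSP(\A)$, so the path algorithms and the intermediate object are not needed. The lemma also applies to a whole power of $\DA$ at once, so the components of the power never have to be examined. The only outside result we use is Reingold's algorithm for undirected connectivity~\cite{Rei}, which is also used in~\cite{BDJN}.

Several ingredients come from~\cite{BDJN}. The digraph is theirs, and for digraph templates it goes back to~\cite{FV}. Lemma~\ref{lem:functor} is their argument about endomorphisms, stated for two structures. From their polymorphisms we keep the ideas of choosing a path by an operation of $\A$ or by one of two lexicographic orders, and of using the zigzag to choose between levels. We also keep the three-stage outline of their algorithm. The fact that directed walks of length three are the obstruction to a zigzag appears there in a subroutine.

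\subsection*{Organization of the paper}
Section~\ref{sec:main} states the theorem and Section~\ref{sec:def} fixes terminology. Section~\ref{sec:red} introduces the digraph and its coordinates. Cores are treated in Section~\ref{sec:cores}, identities in Section~\ref{sec:maltsev}, and the reduction to $\CSP(\A)$ in Section~\ref{sec:log}. Section~\ref{sec:disc}, which is not part of the proof, shows that the restriction on the identities is needed.

\section{The main result}\label{sec:main}

\noindent We prove the main theorem of~\cite{BDJN}.

\begin{thm}[Bul\'{\i}n, Deli\'c, Jackson, Niven]\label{thm:main}
Let $\A$ be a finite relational structure. There is a finite digraph $\D$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\CSP(\A)$ and $\CSP(\D)$ reduce to each other by logspace many-one reductions.
\item $\D$ is a core exactly when $\A$ is a core.
\item Let $\Sigma$ be a linear idempotent set of identities that is satisfied by the zigzag $\bullet\to\bullet\leftarrow\bullet\to\bullet$, and in which every unbalanced identity has at most two variables. Then $\D\models\Sigma$ exactly when $\A\models\Sigma$.
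\end{enumerate}
\end{thm}

\begin{proof}
If $\CSP(\A)$ has a NO instance, take $\D=\DA$ from Definition~\ref{def:D}. Corollary~\ref{cor:easy} gives (ii) and one direction of each of (i) and (iii). The other directions are Theorems~\ref{thm:log} and~\ref{thm:id}. If $\CSP(\A)$ has no NO instance, a case that is set aside in~\cite{BDJN}, then $\D$ needs a loop; see Subsection~\ref{sub:trivial}.
\end{proof}

\section{Background and definitions}\label{sec:def}

\subsection{Homomorphisms, cores and polymorphisms}
We write $[m]=\{1,\dots,m\}$. Maps and operations act on tuples coordinatewise. As in~\cite{BDJN}, a template has finitely many relations, at least one, and all of them are nonempty. A \emph{homomorphism} is a map preserving every relation, and $\CSP(\A)$ asks whether a finite input structure has a homomorphism to $\A$. A finite structure is a \emph{core} if all its endomorphisms are automorphisms. An $m$-ary \emph{polymorphism} of $\A$ is a homomorphism from the direct power $\A^m$ to $\A$.

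Replacing the relations $R_1,\dots,R_n$ of $\A$ by the single relation $R=R_1\times\dots\times R_n$ does not change the polymorphisms. It also gives a logspace equivalent CSP: an $R$-constraint splits into $R_i$-constraints, and an $R_i$-constraint can be padded with fresh variables to an $R$-constraint. So from now on $\A=(A;R)$, where $\varnothing\ne R\subseteq A^k$ and $k\ge1$.

\subsection{Algebra}
An identity is \emph{linear} if each side contains at most one occurrence of an operation symbol. It is \emph{balanced} if the same variables occur on both sides. A set $\Sigma$ of identities is \emph{linear} if all its members are, and \emph{idempotent} if it contains $f(x,\dots,x)\approx x$ for each of its symbols $f$. We say that $\A$ \emph{satisfies} $\Sigma$, written $\A\models\Sigma$, if the symbols can be interpreted as polymorphisms of $\A$ so that all the identities hold.

\subsection{Digraphs}
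Connectivity in a digraph ignores the directions of edges. The \emph{sign} of a vertex $v$ is
\[
\sigma(v)=[\,v\text{ has an in-neighbour}\,]-[\,v\text{ has an out-neighbour}\,]\in\{-1,0,1\},
\]
where a bracket is $1$ if the statement in it is true and $0$ otherwise. Every edge $u\to v$ has $\sigma(u)\le0\le\sigma(v)$. The edge is \emph{tight} if $\sigma(u)=\sigma(v)=0$, that is, if it is the middle edge of a directed walk of length three. Homomorphisms send tight edges to tight edges.

\section{The reduction to digraphs}\label{sec:red}

\begin{defi}[\cite{BDJN}]\label{def:D}
For $e=(a,\br)\in A\times R$, let $\mathbb P_e$ be the oriented path from $a$ to $\br$ made of $k+2$ consecutive \emph{steps}, numbered $0,\dots,k+1$. Step $l$ is a zigzag $\bullet\to\bullet\leftarrow\bullet\to\bullet$ if $l\in[k]$ and $a\ne r_l$. Every other step is a single edge $\bullet\to\bullet$. The digraph $\DA$ consists of the disjoint union of the sets $A$ and $R$, joined by all the paths $\mathbb P_e$, whose interiors are disjoint.
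\end{defi}

The vertices of $\DA$ lie on \emph{levels} $0,\dots,k+2$, with the edges of step $l$ going from level $l$ to level $l+1$. The ends of the steps are called \emph{joints}, and $\vx{e,l,0}$ denotes the joint of $\mathbb P_e$ on level $l$. If step $l$ is a zigzag, we name its other two vertices as follows:
\[
\vx{e,l,0}\to\vx{e,l+1,1}\leftarrow\vx{e,l,-1}\to\vx{e,l+1,0}.
\]
A name $\vx{e,l,\pm1}$ that is not assigned in this way is a synonym for $\vx{e,l,0}$. Two facts are immediate, for $e=(a,\br)$ and $t,t'\in\{-1,0,1\}$.
\begin{enumerate}[label=(N\arabic*)]
\item $\vx{e,0,t}=a$ and $\vx{e,k+2,t}=\br$.
\item If $t\le0\le t'$, then $\vx{e,l,t}\to\vx{e,l+1,t'}$, unless $t=t'=0$ and step $l$ is a zigzag.
\end{enumerate}

\begin{defi}
\emph{Coordinates} on a digraph $\G$ assign to each vertex $v$ a \emph{label} $e(v)=(a(v),\br(v))\in A\times R$, a \emph{level} $\lambda(v)\in\{0,\dots,k+2\}$ and a \emph{type} $t(v)\in\{-1,0,1\}$, so that for every edge $u\to v$, with $l=\lambda(u)$:
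\begin{enumerate}[label=(C\arabic*)]
\item $\lambda(v)=l+1$;
\item $a(u)=a(v)$ if $l\le k$, and $\br(u)=\br(v)$ if $l\ge1$;
\item $t(u)\le0\le t(v)$, and if $t(u)=t(v)=0$, then $l\in[k]$ and $a(u)=\br(u)_l$.
\end{enumerate}
\end{defi}

The digraph $\DA$ has \emph{standard coordinates}. Give a vertex $x$ its own level, the type $\sigma(x)$, and a label $e$ such that $x$ lies on $\mathbb P_e$. The label is unique unless $x\in A\cup R$, in which case we fix any choice. Conditions (C1) and (C2) are clear. For (C3), no edge in a zigzag or in step $0$ or $k+1$ is tight, so a tight edge is a step $l\in[k]$ with $a=r_l$. Note that $x=\vx{e(x),\lambda(x),\sigma(x)}$ for every vertex $x$.

\begin{lem}\label{lem:coord}
Let $\G$ be a digraph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any coordinates on $\G$, the map $v\mapsto\vx{e(v),\lambda(v),t(v)}$ is a homomorphism $\G\to\DA$.
\item If $\G$ has a homomorphism to $\DA$, then it has coordinates with $t=\sigma$.
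\end{enumerate}
\end{lem}

\begin{proof}
(i) Take an edge $u\to v$, and put $l=\lambda(u)$ and $e=(a(u),\br(v))$. By (C2), $e(u)=e$ unless $l=0$, and $e(v)=e$ unless $l=k+1$. By (N1) these exceptions do not affect the images of $u$ and $v$, which are therefore $\vx{e,l,t(u)}$ and $\vx{e,l+1,t(v)}$. They form an edge by (C3) and (N2).

(ii) Give each vertex the standard label and level of its image. Conditions (C1) and (C2) are inherited, and so is (C3), since tight edges go to tight edges.
\end{proof}

\section{Preserving cores}\label{sec:cores}

\noindent Definition~\ref{def:D} applies to any structure $\X=(X;S)$ with one $k$-ary relation. The next lemma handles cores, and also the easy directions of the other two assertions.

\begin{lem}\label{lem:functor}
If $S\ne\varnothing$, then restriction to $X$ is a bijection from the homomorphisms $\cD(\X)\to\DA$ to the homomorphisms $\X\to\A$. The extension $\cD(\varphi)$ of $\varphi\colon\X\to\A$ sends each joint $\vx{e,l,0}$ to $\vx{\varphi(e),l,0}$.
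\end{lem}

\begin{proof}
Since $\cD(\X)$ is connected, a homomorphism $\Phi\colon\cD(\X)\to\DA$ shifts all levels by the same amount. That amount is $0$, because levels $0$ and $k+2$ both occur. Hence $\Phi$ restricts to maps $\varphi\colon X\to A$ and $\psi\colon S\to R$, and it sends the interior of each path, being connected, into the interior of a single path. So $\Phi$ amounts to a pair $(\varphi,\psi)$ together with a level-preserving homomorphism $\mathbb P_{(x,\bs)}\to\mathbb P_{(\varphi(x),\psi(\bs))}$ for each $(x,\bs)\in X\times S$.

The interior joints of a path are its only vertices with both an in-neighbour and an out-neighbour. A level-preserving homomorphism of paths therefore sends joints to joints, and step $l$ to step $l$. With the ends prescribed, a zigzag maps to either kind of step, a single edge maps only to a single edge, and these maps are unique. Thus $(\varphi,\psi)$ comes from at most one $\Phi$, and it comes from one exactly when $x=s_l$ implies $\varphi(x)=\psi(\bs)_l$ for all $x$, $\bs$ and $l\in[k]$. This says that $\psi(\bs)=\varphi(\bs)$ for all $\bs\in S$. Such a map $\psi\colon S\to R$ exists exactly when $\varphi$ is a homomorphism.
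\end{proof}

\begin{cor}\label{cor:easy}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\CSP(\A)$ reduces to $\CSP(\DA)$ in logspace.
\item $\DA$ is a core exactly when $\A$ is a core.
\item Polymorphisms of $\DA$ restrict to polymorphisms of $\A$. Hence $\DA\models\Sigma$ implies $\A\models\Sigma$, for every set $\Sigma$ of identities.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Send $\X$ to $\cD(\X)$, writing out one path of bounded length for each pair in $X\times S$. This is correct by the lemma if $S\neq\varnothing$. If $S=\varnothing$, both are YES instances.

(ii) By the lemma, restriction is an isomorphism between the two endomorphism monoids. A finite structure is a core exactly when this monoid is a group.

(iii) The projections $\pi_i\colon\A^m\to\A$ give a homomorphism
\[
\iota=(\cD(\pi_1),\dots,\cD(\pi_m))\colon\cD(\A^m)\to\DA^m,
\]
which is the identity on $A^m$. Given an $m$-ary polymorphism $f$, apply the lemma to $f\circ\iota$.
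\end{proof}

\section{Preserving Maltsev conditions}\label{sec:maltsev}

\subsection{The result}

\begin{thm}\label{thm:id}
If $\Sigma$ is as in Theorem~\textup{\ref{thm:main}(iii)} and $\A\models\Sigma$, then $\DA\models\Sigma$.
\end{thm}

Let $\Z$ be the zigzag $p\to q\leftarrow p'\to q'$. For the symbols $f$ of $\Sigma$, fix polymorphisms $f^\A$ and $f^\Z$ witnessing $\A\models\Sigma$ and $\Z\models\Sigma$.

In an unbalanced identity in two variables, one side contains only one variable, and by idempotence that side can be replaced by the variable. The identity $x\approx y$ fails in $\Z$, and $x\approx x$ can be discarded. So we may assume that each identity of $\Sigma$ has one of two forms:
\begin{enumerate}[label=(\alph*)]
\item $f(\bu)\approx g(\bv)$, where the same variables occur in $\bu$ and in $\bv$;
\item $f(\bu)\approx x$, where $\bu\in\{x,y\}^m$.
\end{enumerate}

\subsection{Polymorphisms of the zigzag}
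Let $f$ be an $m$-ary symbol. Borrowing a word from voting theory, we call $U\subseteq[m]$ \emph{decisive} for $f$ if both $f^\A$ and $f^\Z$ satisfy $f(\bu)\approx x$, where $u_i=x$ for $i\in U$ and $u_i=y$ otherwise. By idempotence, $[m]$ is decisive. The next lemma is all we need from the zigzag. Its proof is the usual argument that $\Z$ has no Maltsev polymorphism.

\begin{lem}\label{lem:meet}
Any two decisive sets for $f$ intersect. In particular, they are nonempty.
\end{lem}

\begin{proof}
Suppose that $U$ and $V$ are decisive and disjoint. Let $\bc$ be $p$ on $U$ and $p'$ elsewhere, and let $\bd$ be $q'$ on $V$ and $q$ elsewhere. Then $\bc\to\bd$ in $\Z^m$. Applying $f^\Z$ gives $p\to q'$, which is false.
\end{proof}

A vertex $x$ is the \emph{winner} of a tuple $\bc\in\DA^m$ if $\bc$ has at most two distinct entries and $\{i\mid c_i=x\}$ is decisive for $f$. By the lemma, a tuple has at most one winner.

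\subsection{The proof}
Fix linear orders on $A$ and on $R$, and give $\DA$ its standard coordinates. For an $m$-ary symbol $f$ we define coordinates on $\DA^m$. Given a tuple $\bc$, choose a set $J\subseteq[m]$ of positions and a label $e(\bc)$ as follows.

\smallskip
\noindent\textbf{Case 1.} All entries lie on one level. Put $J=[m]$ and $e(\bc)=f^\A(e(c_1),\dots,e(c_m))$. This lies in $A\times R$ because $f^\A$ preserves $R$.

\smallskip
\noindent\textbf{Case 2.} Several levels occur, and the positions of the highest entries form a decisive set. Let $J$ be this set. Let $e(\bc)$ be the least of the labels $e(c_i)$, $i\in J$, comparing first $\br$ and then~$a$.

\smallskip
\noindent\textbf{Case 3.} Otherwise, let $J$ be the set of positions of the lowest entries. Let $e(\bc)$ be the least of the labels $e(c_i)$, $i\in J$, comparing first $a$ and then $\br$.

\smallskip
Let $\lambda(\bc)$ be the common level of the $c_i$ with $i\in J$. Let $t(\bc)$ be the sign of the winner of $\bc$ if there is one, and the sign of $\bc$ in $\DA^m$ if there is none. Define
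\[
f^{\cD}(\bc)=\vx{e(\bc),\lambda(\bc),t(\bc)}.
\]
The following three claims prove Theorem~\ref{thm:id}.

\begin{clm}\label{clm:winner}
If $\bc$ has a winner $x$, then $\bc$ has the label, level and type of $x$. Hence $f^{\cD}(\bc)=x$.
\end{clm}

\begin{proof}
The types agree by definition. Let $U=\{i\mid c_i=x\}$. In Case~1 the levels agree, and $e(\bc)=e(x)$ because $U$ is decisive. Otherwise $\bc$ has two distinct entries, on different levels. If $x$ is the higher one, we are in Case~2. If it is the lower one, we are in Case~3, since $[m]\setminus U$ is not decisive by Lemma~\ref{lem:meet}. Either way $J=U$, so the labels and levels agree.
\end{proof}

\begin{clm}
Each $f^{\cD}$ is a polymorphism of $\DA$.
\end{clm}

\begin{proof}
By Lemma~\ref{lem:coord}(i), it suffices to check (C1)--(C3) for an edge $\bc\to\bd$. Put $l=\lambda(\bc)$.

(C1) Every entry rises by one level. So $\bc$ and $\bd$ fall under the same case, with the same $J$, and $\lambda(\bd)=l+1$.

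(C2) For $i\in J$, the edge $c_i\to d_i$ starts on level $l$. If $l\in[k]$, then $e(c_i)=e(d_i)$ for these $i$, so $e(\bc)=e(\bd)$. If $l=0$, then Case~2 is impossible. In the other two cases $a(\bc)$ is computed from the $a(c_i)$, $i\in J$, alone, by applying $f^\A$ or by taking the minimum. Since $a(c_i)=a(d_i)$, we get $a(\bc)=a(\bd)$. If $l=k+1$, then Case~3 is impossible, as $\bd$ has no entry above level $k+2$, and in the same way $\br(\bc)=\br(\bd)$.

(C3) The tuple $\bc$ and all its entries have out-neighbours, so $t(\bc)\le0$. Dually, $t(\bd)\ge0$. Suppose that both are $0$. Let $U$ be the set of positions of the winner of $\bc$, or $[m]$ if there is no winner, and define $V$ likewise for $\bd$. Then $c_i$ has an in-neighbour for all $i\in U$, and $d_i$ has an out-neighbour for all $i\in V$. Hence $c_i\to d_i$ is tight for all $i\in U\cap V$.

If $\bc$ or $\bd$ has a winner, choose $i\in U\cap V$ by Lemma~\ref{lem:meet}. Claim~\ref{clm:winner} shows that $\lambda(c_i)=l$, and that $e(\bc)=e(c_i)$ or $e(\bd)=e(d_i)$. Tightness gives $l\in[k]$, so by (C2) we have $e(\bc)=e(c_i)$ in both cases. This label satisfies $a=r_l$, by (C3) in $\DA$.

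If neither has a winner, all the edges $c_i\to d_i$ are tight. So $l\in[k]$, and every label $e(c_i)$ with $i\in J$ satisfies $a=r_l$. The label $e(\bc)$ is one of these or is obtained from them by applying $f^\A$ coordinatewise, so it satisfies $a=r_l$ too.
\end{proof}

\begin{clm}\label{clm:id}
The operations $f^{\cD}$ satisfy $\Sigma$.
\end{clm}

\begin{proof}
In an identity of form (b), the positions of $x$ form a decisive set, as does $[m]$. So under any evaluation the value of $x$ is the winner, and Claim~\ref{clm:winner} applies.

In an identity of form (a), an evaluation turns $\bu$ and $\bv$ into tuples $\bc$ and $\bd$ with the same set of entries. For every set $W$ of vertices,
\[
\{i\mid c_i\in W\}\text{ is decisive for }f\iff\{i\mid d_i\in W\}\text{ is decisive for }g.
\]
To see this, substitute $x$ for the variables with values in $W$ and $y$ for the others in $f(\bu)\approx g(\bv)$, which holds in $\A$ and in $\Z$. Consequently $\bc$ and $\bd$ have the same winner, if any, fall under the same case, and receive the same level. Their labels agree in Case~1 because the identity holds in $\A$, and in Cases~2 and~3 because they are minima of the same set. Their types agree because the sign of a tuple depends only on its set of entries. So $f^{\cD}(\bc)=g^{\cD}(\bd)$.
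\end{proof}

\section{The logspace reduction of $\CSP(\DA)$ to $\CSP(\A)$}\label{sec:log}

\begin{thm}\label{thm:log}
If $\CSP(\A)$ has a NO instance, then $\CSP(\DA)$ reduces to $\CSP(\A)$ in logspace.
\end{thm}

We use Reingold's theorem~\cite{Rei}: whether two given vertices of an undirected graph are connected can be decided in logspace. Since logspace computations compose, we may apply it to any graph that is computable in logspace from the input.

Let $\G$ be the input digraph. A \emph{grading} is a map $\lambda$ into $\{0,\dots,k+2\}$ satisfying (C1). Under a grading, every tight edge starts on a level in $[k]$. So by Lemma~\ref{lem:coord}, $\G$ maps to $\DA$ if and only if, for some grading $\lambda$, there are $a(v)\in A$ and $\br(v)\in R$ such that every edge $u\to v$ satisfies
\begin{equation}\label{eq:system}
\begin{aligned}
a(u)&=a(v)&&\text{if }\lambda(u)\le k,\\
\br(u)&=\br(v)&&\text{if }\lambda(u)\ge1,\\
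a(u)&=\br(u)_{\lambda(u)}&&\text{if the edge is tight.}
\end{aligned}
\end{equation}
The components of $\G$ can be considered separately. To \emph{reject} means to output a fixed NO instance of $\CSP(\A)$.

\subsection{Stage 1: the gradings}
Let $H$ be a component and $w$ its first vertex. Form the undirected graph on $H\times\{0,\dots,k+2\}$ that joins $(u,l)$ to $(v,l+1)$ whenever $u\to v$ and $l\le k+1$. If $H$ has a grading with $\lambda(w)=j$, then $\{(v,\lambda(v))\mid v\in H\}$ is the component of $(w,j)$ in this graph. By inspecting these $k+3$ components we compute all gradings of $H$ in logspace. If some $H$ has no grading, reject.

Two gradings of $H$ differ by a constant. Call $H$ \emph{tall} if it has a grading that takes both values $0$ and $k+2$; this is then its only grading. Otherwise call $H$ \emph{short}.

\subsection{Stage 2: short components}
For each grading $\lambda$ of a short component $H$ we decide \eqref{eq:system} directly. Suppose that $\lambda$ misses $k+2$. Then the first line says that $a$ is constant on $H$, and we try each of the $|A|$ values. The second line says that $\br$ is constant on each component of the graph obtained from $H$ by deleting the edges that start on level $0$. With $a$ fixed, the third line constrains each of these constants separately, so we try the $|R|$ values for one component at a time. If $\lambda$ misses $0$, exchange the roles of $a$ and $\br$, deleting the edges that start on level $k+1$. All this takes logarithmic space. Reject if some short component fails for all its gradings.

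\subsection{Stage 3: tall components}
For every vertex $v$ of a tall component, take $k+1$ variables $a(v),\br(v)_1,\dots,\br(v)_k$ and the constraint $\br(v)\in R$. Now \eqref{eq:system} is a list of equalities between variables. View it as an undirected graph, replace each variable by the first variable in its component, and output the resulting instance of $\CSP(\A)$. (If there are no tall components, output $\A$.) The output is satisfiable exactly when \eqref{eq:system} is solvable on all tall components. This proves Theorem~\ref{thm:log}.\qed

\subsection{Templates without NO instances}\label{sub:trivial}
Suppose that every instance of $\CSP(\A)$ is satisfiable. Then $R$ contains a constant tuple $(o,\dots,o)$. If $|A|=1$, a single loop serves as $\D$ in Theorem~\ref{thm:main}. Otherwise, let $\D$ be the disjoint union of $\DA$ and a loop at a new vertex $\infty$. Both $\A$ and $\D$ have a constant endomorphism, so both accept every instance and neither is a core. This gives (i) and (ii).

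An idempotent polymorphism of $\D$ maps the image of $\iota$ into $\DA$, because that image is connected and contains a constant tuple. So $\D\models\Sigma$ implies $\A\models\Sigma$, as in Corollary~\ref{cor:easy}(iii).

For the converse, note that $\mathbb P_{(o,(o,\dots,o))}$ is a directed path $o_0\to\dots\to o_{k+2}$. Extend $f^{\cD}$ to $\D$ as follows. If the positions of the entries other than $\infty$ form a decisive set, let $l$ be the lowest level of these entries, replace every $\infty$ by $o_l$, and apply $f^{\cD}$. Otherwise return $\infty$. Along an edge, the positions of $\infty$ stay fixed and $l$ rises by one, so this is a polymorphism. On the two sides of an identity of form (a), the same alternative applies, as in Claim~\ref{clm:id}, and the same replacement is made. In an identity of form (b), the first alternative applies if the value of $x$ is not $\infty$, and by Lemma~\ref{lem:meet} the second applies if it is. Either way the result is the value of $x$. This gives (iii) and completes the proof of Theorem~\ref{thm:main}.

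\section{Discussion}\label{sec:disc}

\subsection*{Three variables are too many}
In~\cite[Section~7]{BDJN} it is asked whether the construction preserves precisely the linear idempotent conditions that hold in the zigzag. It does not, even for identities in three variables.

\begin{exa}
Let $\Sigma$ consist of $f(x,x,x,x,x)\approx x$ and
\begin{gather*}
f(x,y,y,z,z)\approx f(x,x,x,z,z)\approx f(y,y,x,z,z),\\
f(x,x,x,y,z)\approx f(x,x,x,z,y).
\end{gather*}
The zigzag satisfies $\Sigma$ with $f=\min(x_4,x_5)$, for the order $p<q<p'<q'$. Let $\A$ be the template on $\{0,1\}$ with $R=\{\br\mid r_1+r_2=r_3,\ r_4=1\}$, with addition modulo $2$, which is also used in~\cite[Section~7]{BDJN}. Its polymorphisms are the sums of an odd number of variables, and it satisfies $\Sigma$ with $f=x_1+x_2+x_3$.

Suppose that a polymorphism $f$ of $\DA$ satisfies $\Sigma$, and put $b(x,z)=f(x,x,x,z,z)$. On $A$, the operation $f$ is a sum of an odd number of variables, and by the last identity this sum contains both or neither of $x_4,x_5$. So $b$ is the first projection on $A$. Lemma~\ref{lem:functor} gives $b\circ\iota=\cD(\pi_1)$, and hence
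\[
b(\vx{e,l,0},\vx{e',l,0})=\vx{e,l,0}\qquad\text{for all }e,e',l.
\]
Choose $e$ such that step $1$ of $\mathbb P_e$ is a zigzag $p\to q\leftarrow p'\to q'$, and $e'$ such that step $1$ of $\mathbb P_{e'}$ is a single edge $u\to v$. Then
\[
p=b(p,u)=f(p,p',p',u,u)\to f(q,q,q',v,v)=b(q',v)=q',
\]
but $p\to q'$ is not an edge. So $\DA\not\models\Sigma$.
\end{exa}

The example leaves open the other part of the question in~\cite{BDJN}, which asks for an exact description of the conditions that pass from $\A$ to $\DA$.

\end{document}
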